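\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\RM}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\convp}{\stackrel{P}{\to}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Consistency and Failure of Hill Estimators\\ in Networks with Linear Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hill estimator is a standard tool for estimating the power-law index of a degree distribution. For growing networks it has been justified one model at a time. We ask whether linear attachment and a power-law limit are enough to make it consistent. The answer is yes if new nodes arrive with small degrees. In that case an asymptotically linear drift and weak convergence of the degree distribution imply both the power law and consistency along every intermediate sequence, whatever the dependence between the edges. The answer is no if new nodes inherit edges. In the sparse duplication-divergence model, attachment is exactly affine and the degree distribution converges to a power law, yet the Hill estimator based on $n^{\kappa+o(1)}$ order statistics is consistent for $\kappa>\kappa_*$ and inconsistent for $0<\kappa<\kappa_*$. The threshold $\kappa_*\in(0,1)$ is explicit and can exceed $1/2$. Below it we identify the wrong index that the estimator reports.
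\end{abstract}

\section{Introduction.}
In many models of growing networks, the chance that a node gains an edge is an affine function of its degree. Preferential attachment postulates this rule. In spatial, triangle-closing and duplication models it results from a local mechanism. The limiting degree distribution then typically has a power-law tail, and in applications the tail index is estimated from the largest observed degrees, most often by the method of \citet{hill:1975}; see \citet{voitalov:2019}.

For iid data with a regularly varying tail of index $-\alpha$, the Hill estimator is consistent along every \emph{intermediate} sequence, meaning $k_n\to\infty$ and $k_n/n\to0$ \citep{mason:1982}. One proof goes through convergence of the tail empirical measure \citep[Chapter 4]{resnick:2007}. For the degrees $D_1(n),\dots,D_n(n)$ of a network, the corresponding statement is
\begin{equation}\label{eq:tem}
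\frac1{k_n}\sum_{i=1}^n\epsilon_{D_i(n)/b(n/k_n)}\Rightarrow\nu_\alpha,\qquad \nu_\alpha(y,\infty]=y^{-\alpha},
\end{equation}
where $\epsilon_x$ is the unit mass at $x$ and $b(\cdot)$ is a scaling function. \citet{wang:resnick:2019} proved \eqref{eq:tem} and consistency in one preferential attachment model, their Model A, for $k_n$ of order at least $\sqrt{n\log n}$. Their proof rests on a concentration inequality for the degree counts. They left open a second model, Model B, and asked whether concentration always holds and what the limitations of the Hill estimator are for network data.

Later work has treated further models. \citet{wang:resnick:2020} proved consistency in a directed model. \citet{wang:2026a} proved asymptotic normality for affine attachment with a fixed number of edges per node, with no lower bound on the growth of $k_n$. Graphs built from iid weights are covered by \citet{bhattacharjee:2022} and \citet{cirkovic:2024}, and threshold selection is studied in \citet{drees:2020} and \citet{wang:2026b}. The consistency proofs use the specific structure of each model. We know of no earlier result showing that the estimator fails in a standard network model whose limiting degree distribution is a power law.

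This paper gives a general positive result and a sharp negative one. Theorem~\ref{thm:A} says that \emph{dependence between the edges does no harm}. Suppose that large degrees have an asymptotically linear drift, that increments and initial degrees satisfy moment bounds, and that the proportion of nodes of each fixed degree converges. Then the limit is a power law and the Hill estimator is consistent along every intermediate sequence. No independence, branching structure or concentration inequality is needed. The idea of describing a class of networks through one-node attachment probabilities is due to \citet{ostroumova:2013}, who derived degree distributions in such a class.

Theorem~\ref{thm:B} says that \emph{inheritance of edges does harm}. We consider the duplication-divergence model, in which a new node copies part of the neighborhood of an old one. Attachment is exactly affine and the degree distribution converges to a power law of index $\alpha$. Nevertheless there is a sharp threshold $n^{\kappa_*}$ for $k_n$, below which the estimator reports a different index. When each edge is copied with probability $0.45$, we get $\alpha\approx1.61$ and $\kappa_*\approx0.63$, and near $k_n=\sqrt n$ the Hill plot is centered on the index $2.10$. It thus points to a finite variance when the true variance is infinite. The concentration inequality also fails in this example.

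Duplication models are widely used for biological and social networks. We use the version of \citet{lambiotte:2016}, allowing in addition a random copying probability. Equations for $\alpha$ go back to \citet{kim:2002} and \citet{chung:2003}. Multifractal degree statistics under inheritance were predicted non-rigorously by \citet{dorogovtsev:2002} and \citet{vazquez:2003}. Rigorous work on related models includes \citet{hermann:2016}, \citet{jordan:2018}, \citet{jacquet:2020} and \citet{barbour:2022}, from which we take the idea of following the degree of a tagged node. That work mainly concerns fixed degrees or expected counts, whereas we need the counts in one realization at levels that grow with $n$. To obtain them we adapt the implicit renewal method of \citet{goldie:1991} and the approach of \citet{biggins:1992} to local limit theorems for branching random walks. The degrees of different nodes do not evolve independently, so the results of those two papers do not apply directly.

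The remainder of this section fixes notation. Section~\ref{sec:models} describes the models and states the two theorems, and Section~\ref{sec:A} proves the first. Section~\ref{sec:embed} embeds the duplication model in continuous time, and Section~\ref{sec:B} proves the second theorem. Section~\ref{sec:end} lists what remains open.

\subsection{Background}
Let $D_{(1)}(n)\ge\dots\ge D_{(n)}(n)$ be the ordered degrees, and let $N_{>x}(n)$ be the number of degrees larger than $x$. The Hill estimator of $1/\alpha$ and the self-normalized tail empirical measure are
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}(n)}{D_{(k+1)}(n)},\qquad
\hat\nu_n=\frac1{k_n}\sum_{i=1}^n\epsilon_{D_i(n)/D_{(k_n+1)}(n)}.
\]
Convergence of measures takes place in the space of Radon measures on $(0,\infty]$ with the vague topology. Both statistics can be read from the function
\[
\Phi_n(z)=\sum_{i=1}^n(\log D_i(n)-z)^+,\qquad z\in\RR.
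\]
It is convex and non-increasing, its right derivative is $-N_{>e^z}(n)$, and $kH_{k,n}=\Phi_n(\log D_{(k+1)}(n))$.

\begin{Lemma}\label{lem:convex}
Let $A,\beta>0$. If $\Phi_n(\zeta_n+w)/k_n\to Ae^{-\beta w}$ for every $w\in\RR$, then
\[
N_{>e^{\zeta_n+w}}(n)/k_n\to A\beta e^{-\beta w},\qquad \hat\nu_n\to\nu_\beta,\qquad H_{k_n,n}\to1/\beta .
\]
This holds for deterministic data, and also with all limits taken in probability.
\end{Lemma}
\begin{proof}
The derivatives of convergent convex functions converge wherever the limit is differentiable. This is the first claim. It gives $\log D_{(k_n+1)}(n)-\zeta_n\to w_*$, where $A\beta e^{-\beta w_*}=1$, and the other claims follow because the convergence is locally uniform. For convergence in probability, pass to subsequences.
\end{proof}

Throughout, $C$ is a finite constant that may change from line to line.

\section{Network Models.}\label{sec:models}
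\subsection{Model setup.}
\textbf{General linear attachment.} Let $D_i(n)$, $1\le i\le n$, be non-negative integer random variables adapted to a filtration $(\FF_n)$. They may be total degrees, in-degrees or out-degrees, and they are allowed to decrease. Put $\Delta_i(n)=D_i(n+1)-D_i(n)$. We assume that there are constants $\gamma>0$, $\eta>0$ and $q\ge2$, with $q\gamma>1$, for which the following hold.
\begin{itemize}
\item[(A1)] There are adapted sequences $\gamma_n$ and $\rho_n\ge0$, with $\gamma_n\to\gamma$ and $\sum_n\rho_n/n<\infty$ a.s., such that for $i\le n$,
\[
\Big|\EE(\Delta_i(n)\mid\FF_n)-\frac{\gamma_nD_i(n)}n\Big|\le\frac{C(D_i(n)+1)^{1-\eta}+\rho_n(D_i(n)+1)}n .
\]
\item[(A2)] $\EE(|\Delta_i(n)|^q\mid\FF_n)\le C(D_i(n)+1)/n$ for $i\le n$.
\item[(A3)] $\sup_n\EE D_n(n)^q<\infty$.
\item[(A4)] There is a probability law $\pi$ with unbounded support such that $N_{>x}(n)/n\convp\bar\pi(x):=\pi(x,\infty)$ for every fixed $x$.
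\end{itemize}
Nothing is assumed about the joint law of the increments of different nodes.

\medskip\noindent
\textbf{Duplication-divergence.} Let $P$ be a random variable in $(0,1)$ with mean $p<1/2$, which is the range in which the graph is sparse. The classical case is $P\equiv p$. The graph $G(2)$ is a single edge. Given $G(n)$, choose a \emph{parent} uniformly among its $n$ nodes and draw a fresh copy of $P$. The new node is joined to the parent and, independently with probability $P$, to each neighbor of the parent. An old node can be reached as the parent or as a neighbor of the parent, so
\[
\PP\big(\Delta_i(n)=1\mid G(n)\big)=\frac{1+pD_i(n)}n .
\]
Hence (A1) and (A2) hold with $\gamma=p$.

Define
\begin{equation}\label{eq:psi}
\psi(b)=pb+\EE P^b-1,\qquad \Lambda(b)=1+\psi(b)-b\psi'(b)=\EE\big[P^b(1+b\log(1/P))\big].
\end{equation}
The function $\psi$ is strictly convex with $\psi(0)=0$, $\psi(1)<0$ and $\psi(1/p)>0$, so it has a unique root $\alpha\in(1,1/p)$. The function $\Lambda$ decreases strictly from $1$ to $0$. We set
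\[
\kappa_*=\Lambda(\alpha)=1-\alpha\psi'(\alpha)\in(0,1).
\]
We call the model \emph{arithmetic with span $L$} if $L>0$ is the largest number such that $\log P\in L\mathbb Z$ a.s., and \emph{non-arithmetic} if there is no such number. The classical case is arithmetic with $L=\log(1/p)$.

\subsection{Power-law tails and their estimation.}
\begin{Theorem}\label{thm:A}
Assume (A1)--(A4) and put $\alpha=1/\gamma$.
\begin{enumerate}
\item[(i)] There is $c\in(0,\infty)$ such that $\bar\pi(x)\sim cx^{-\alpha}$ as $x\to\infty$.
\item[(ii)] For every intermediate sequence, $\hat\nu_n\Rightarrow\nu_\alpha$ and $H_{k_n,n}\convp1/\alpha$.
\item[(iii)] If $\sum_n(\gamma_n-\gamma)/n$ converges a.s., then \eqref{eq:tem} holds for every intermediate sequence, with $b(t)=(ct)^{1/\alpha}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In each example below, (A1)--(A3) can be read from the attachment rule, and (A4) is in the cited source.
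\begin{itemize}
\item Models A and B of \citet{wang:resnick:2019}, with any offset $\delta>-1$. Here $\gamma=1/(2+\delta)$ and (A4) is \citet[Theorem 8.3]{hofstad:2017}.
\item In-degrees and out-degrees in the directed model of \citet{bollobas:2003}. At steps that add no node, add a dummy node whose degree stays zero.
\item The triangle-closing model in which each new node joins both ends of a uniformly chosen edge. Here $\gamma=1/2$ and (A4) follows from \citet{ostroumova:2013}.
\item In-degrees in the spatial model of \citet{aiello:2008}. A node of in-degree $d$ gains an edge with probability $a\min\{1,(A_1d+A_2)/n\}$, and $\gamma=aA_1\in(0,1)$. Take $\rho_n$ to be a constant times the indicator that the truncation at $1$ is active for some node. The moment bounds $\EE D_i(n)^r\le C_r(n/i)^{r\gamma}$ and the Borel--Cantelli lemma show that $\rho_n=0$ eventually.
\end{itemize}
\end{Remark}

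\begin{Theorem}\label{thm:B}
Consider the duplication-divergence model, with $\alpha$ the positive root of $\psi$.
\begin{enumerate}
\item[(i)] Condition (A4) holds, and $\bar\pi(x)\sim cx^{-\alpha}$ for some $c\in(0,\infty)$.
\end{enumerate}
Let $k_n$ be an intermediate sequence with $\log k_n/\log n\to\kappa$.
\begin{enumerate}
\item[(ii)] If $\kappa>\kappa_*$, then \eqref{eq:tem} holds with $b(t)=(ct)^{1/\alpha}$, and $H_{k_n,n}\convp1/\alpha$.
\item[(iii)] If $0<\kappa<\kappa_*$, then $H_{k_n,n}$ does not converge in probability to $1/\alpha$. More precisely, let $\beta>\alpha$ be the solution of $\Lambda(\beta)=\kappa$. Then
\begin{equation}\label{eq:quant}
\log D_{(k_n+1)}(n)/\log n\convp\psi'(\beta).
\end{equation}
In the non-arithmetic case, $\hat\nu_n\Rightarrow\nu_\beta$ and $H_{k_n,n}\convp1/\beta$. In the arithmetic case with span $L$,
\begin{equation}\label{eq:avg}
\frac1{\beta L}\sum_{j=k_n}^{\lfloor e^{\beta L}k_n\rfloor-1}\frac{H_{j,n}}{j+1}\convp\frac1\beta,
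\end{equation}
and for every $\varepsilon>0$,
\begin{equation}\label{eq:pos}
\liminf_{n\to\infty}\PP\big(|H_{k_n,n}-1/\beta|<\varepsilon\big)>0 .
\end{equation}
\end{enumerate}
\end{Theorem}

The weights in \eqref{eq:avg} sum to $1+o(1)$, so the left side is a local average of the Hill plot. The reported index $\beta$ tends to infinity as $\kappa\downarrow0$. The duplication model satisfies every assumption of Theorem~\ref{thm:A} except (A3), so that assumption cannot be dropped.

\begin{Remark}
For $P\equiv p$, the threshold is $\kappa_*=p^\alpha(1+\alpha\log(1/p))$. It is about $0.41$ at $p=0.4$ and $0.63$ at $p=0.45$, and it tends to $(1+\log2)/2\approx0.85$ as $p\uparrow1/2$.

Whenever $\kappa_*>1/2$, the concentration bound $\max_x|N_{>x}(n)-n\bar\pi(x)|=O_P(\sqrt{n\log n})$ of \citet{wang:resnick:2019} is false for this model. To see this, take $k_n=\lfloor n^\kappa\rfloor$ with $1/2<\kappa<\kappa_*$, and let $x=D_{(k_n+1)}(n)$. Then $N_{>x}(n)\le n^\kappa$, while $n\bar\pi(x)=n^{1-\alpha\psi'(\beta)+o_P(1)}$ by \eqref{eq:quant}. Strict convexity of $\psi$ gives $1-\alpha\psi'(\beta)>\Lambda(\beta)=\kappa$.
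\end{Remark}

\section{Consistency under General Linear Attachment.}\label{sec:A}
The idea is that the ratios of large degrees hardly change over time. The top $k$ degrees at time $n$ are therefore close to a common multiple of the top $k$ degrees at time $Ak$, for a large constant $A$. At that earlier time they form a fixed fraction of the sample, so (A4) describes them.

\subsection{Freezing of large degrees.}
Decreasing $\eta$ weakens (A1), so we assume $\eta\le1/2$ and $q(1-\eta)>\alpha$. By (A1) there is a deterministic sequence $\xi_m\downarrow0$ such that the stopping times
\[
\sigma_m=\inf\Big\{n\ge m:\ |\gamma_n-\gamma|>\xi_m\ \text{ or }\ \sum_{j=m}^n\rho_j/j>\xi_m\Big\}
\]
satisfy $\PP(\sigma_m<\infty)\to0$. Fix $\gamma_0\in(1/q,\gamma)$, and take $m$ so large that $\xi_m\le\min(1/2,\gamma-\gamma_0)$. Put $\Gamma(s,n)=\prod_{j=s}^{n-1}(1+\gamma_j/j)$. Then
\begin{equation}\label{eq:Gamma}
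\Gamma(s,n)\ge\max\{1,\,C^{-1}(n/s)^{\gamma_0}\},\qquad m\le s\le n\le\sigma_m .
\end{equation}

\begin{Lemma}\label{lem:freeze}
Let $s\ge m$ and $i\le s$. Work on $\{\sigma_m\ge s\}$, and let $\|\cdot\|$ be the $L^q$ norm conditional on $\FF_s$. With $d=D_i(s)+1$ and $Y(n)=D_i(n\wedge\sigma_m)/\Gamma(s,n\wedge\sigma_m)$,
\[
\Big\|\sup_{n\ge s}|Y(n)-Y(s)|\Big\|\le C(d^{1-\eta}+\xi_md).
\]
\end{Lemma}
\begin{proof}
Fix a horizon $N$ and put $Y^*=1+\max_{s\le n\le N}Y(n)$. By (A2), $\|Y^*\|<\infty$. For $s\le n<N\wedge\sigma_m$ we have $D_i(n)+1\le\Gamma(s,n)Y^*$ and
\[
Y(n+1)-Y(n)=\frac{\Delta_i(n)-\gamma_nD_i(n)/n}{\Gamma(s,n+1)},
\]
where the denominator is $\FF_n$-measurable. By (A1) and \eqref{eq:Gamma}, the absolute conditional means of these increments sum to at most
\[
\sum_{s\le n<N\wedge\sigma_m}\Big(\frac{C(Y^*)^{1-\eta}}{n\Gamma(s,n)^\eta}+\frac{\rho_nY^*}n\Big)\le C(Y^*)^{1-\eta}+\xi_mY^* .
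\]
Since $\Delta_i(n)$ is an integer, (A2) also bounds its second moment. So the conditional moments of orders $2$ and $q$ of the centered increments each sum to at most $C\sum_nY^*/(n\Gamma(s,n))\le CY^*$.

Burkholder's inequality \citep[Theorem 21.1]{burkholder:1973} states that a martingale $M$ with increments $u_n$, started at $0$, satisfies
\[
\EE\max_n|M_n|^q\le C\,\EE\Big(\sum_n\EE(u_n^2\mid\text{past})\Big)^{q/2}+C\sum_n\EE|u_n|^q .
\]
The maximum of the martingale part of $Y$ therefore has norm at most $C\|Y^*\|^{1/2}$. Thus
\[
\Big\|\max_{s\le n\le N}|Y(n)-Y(s)|\Big\|\le C\|Y^*\|^{1-\eta}+\xi_m\|Y^*\| .
\]
It follows that $\|Y^*\|\le d+C\|Y^*\|^{1-\eta}+\|Y^*\|/2$, and hence $\|Y^*\|\le Cd$. Substitute this bound and let $N\to\infty$.
\end{proof}

Write $Y_i=D_i(n)/\Gamma(m,n)$ for $n\ge m$, and let $\EE^\circ$ denote expectation restricted to $\{\sigma_m=\infty\}$. For nodes born after time $m$, we apply Lemma~\ref{lem:freeze} with $s=i$. Together with (A3) and \eqref{eq:Gamma} this gives
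\begin{equation}\label{eq:young}
\sum_{m<i\le n}\EE^\circ Y_i^q\le C\sum_{i>m}(m/i)^{q\gamma_0}\le Cm .
\end{equation}

\subsection{The power law.}
\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
By \eqref{eq:young}, $\EE^\circ N_{>\Gamma(m,n)}(n)\le Cm$. Take $n=\lfloor Km\rfloor$ with $K\ge1$ and let $m\to\infty$. Then $\Gamma(m,n)\to K^\gamma$ a.s., and (A4) gives $K\bar\pi(2K^\gamma)\le C$. Therefore
\begin{equation}\label{eq:apriori}
\bar\pi(x)\le Cx^{-\alpha},\qquad x>0 .
\end{equation}

Fix $y\ge1$ and $\varepsilon\in(0,1/2)$. Call a node $i\le m$ exceptional if $|Y_i-D_i(m)|\ge\frac\varepsilon2\max(y,D_i(m))$, and call a node $i>m$ exceptional if $Y_i>y$. If $B_{m,n}$ is the number of exceptional nodes, then on $\{\sigma_m=\infty\}$,
\begin{equation}\label{eq:sandwich}
N_{>(1+\varepsilon)y}(m)-B_{m,n}\le N_{>y\Gamma(m,n)}(n)\le N_{>(1-\varepsilon)y}(m)+B_{m,n}.
\end{equation}
Markov's inequality, Lemma~\ref{lem:freeze} and \eqref{eq:young} give
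\[
\frac{\EE^\circ B_{m,n}}m\le C\varepsilon^{-q}\Big\{\frac1m\sum_{i\le m}\EE\Big(\frac{(D_i(m)+1)^{1-\eta}}{\max(y,D_i(m))}\Big)^q+\xi_m^q\Big\}+Cy^{-q}.
\]
The summand is a bounded function of $D_i(m)$, so by (A4) the average converges to its $\pi$-integral. By \eqref{eq:apriori} and $q(1-\eta)>\alpha$, that integral is at most $Cy^{-\alpha-q\eta}$. Hence
\begin{equation}\label{eq:bad}
\limsup_{m\to\infty}\ \sup_{n\ge m}\ \EE^\circ B_{m,n}/m\le C\varepsilon^{-q}y^{-\alpha-q\eta}.
\end{equation}

Take $n=\lfloor Km\rfloor$ in \eqref{eq:sandwich}, divide by $m$, take expectations and let $m\to\infty$. For every non-integer $x=yK^\gamma\ge y$ we obtain
\[
y^\alpha\bar\pi((1+\varepsilon)y)-C\varepsilon^{-q}y^{-q\eta}\le x^\alpha\bar\pi(x)\le y^\alpha\bar\pi((1-\varepsilon)y)+C\varepsilon^{-q}y^{-q\eta}.
\]
By right continuity this holds for all $x\ge y$. Let $x\to\infty$, then $y\to\infty$, and then $\varepsilon\downarrow0$. The upper bound shows that $\limsup x^\alpha\bar\pi(x)\le\liminf x^\alpha\bar\pi(x)$. So the limit $c$ exists, and it is finite by \eqref{eq:apriori}.

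To see that $c>0$, fix a large $y$. By Lemma~\ref{lem:freeze}, for large $m$ a node with $D_i(m)>2y$ has $\sup_n|Y(n)-Y(m)|<D_i(m)/2$ with conditional probability at least $1/2$. Thus
\[
\EE^\circ N_{>y\Gamma(m,n)}(n)\ge\tfrac12\EE N_{>2y}(m)-m\PP(\sigma_m<\infty).
\]
The same passage to the limit gives $x^\alpha\bar\pi(x)\ge y^\alpha\bar\pi(2y)/2$ for all $x\ge y$. The right side is positive because $\pi$ has unbounded support.
\end{proof}

\subsection{Convergence of the tail empirical measure and the Hill estimator.}
\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) and (iii)]
For $A\ge1$, put $m=\lfloor Ak_n\rfloor$ and $b_{n,A}=(cA)^\gamma\Gamma(m,n)$. For large $n$ we have $m\le n$. Fix $w>0$ and apply \eqref{eq:sandwich} and \eqref{eq:bad} with $y=w(cA)^\gamma$. As $A\to\infty$, part (i) gives $A\bar\pi((1\pm\varepsilon)y)\to((1\pm\varepsilon)w)^{-\alpha}$, and $Ay^{-\alpha-q\eta}\to0$. Since $\varepsilon$ is arbitrary,
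\begin{equation}\label{eq:A1}
\lim_{A\to\infty}\limsup_{n\to\infty}\EE^\circ\big|N_{>wb_{n,A}}(n)/k_n-w^{-\alpha}\big|=0 .
\end{equation}

We also need to control the very largest degrees. Let $\lambda(u)=\min(u^q,1+\log^+u)$. For $i\le m$, Lemma~\ref{lem:freeze} and Jensen's inequality give
\[
\EE^\circ\log^+(Y_i/y)\le C\,\EE\lambda\big((D_i(m)+1)/y\big).
\]
By (A2) and (A3), $\EE(D_i(m)+1)\le C(m/i)^C$. Hence $m^{-1}\sum_{i\le m}\EE(D_i(m)+1)^s$ is bounded for some $s>0$. This gives the uniform integrability needed to apply (A4) to the function $\lambda((\cdot+1)/y)$, whose $\pi$-integral is at most $Cy^{-\alpha}$ by \eqref{eq:apriori}. For $i>m$ we use $\log^+u\le u^q$ and \eqref{eq:young}. Taking $y=w(cA)^\gamma\ge1$, we find
\begin{equation}\label{eq:A2}
\limsup_{n\to\infty}\EE^\circ\Phi_n(\log(wb_{n,A}))/k_n\le CAy^{-\alpha}\le Cw^{-\alpha},
\end{equation}
where $C$ does not depend on $A$ or $w$.

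Let $A=A_n\to\infty$ slowly enough that $m\le n$ and that the conclusions of \eqref{eq:A1} and \eqref{eq:A2} persist for every rational $w>0$. Write $b_n=b_{n,A_n}$. By monotonicity, $N_{>wb_n}(n)/k_n\convp w^{-\alpha}$ locally uniformly in $w>0$. Integrate this against $\dd w/w$, using \eqref{eq:A2} for the range of large $w$. We get $\Phi_n(\log b_n+v)/k_n\convp e^{-\alpha v}/\alpha$ for every $v$, and Lemma~\ref{lem:convex} gives (ii).

Under the hypothesis of (iii), $\Gamma(m,n)\sim(n/m)^\gamma$ a.s. Then $b_n\sim(cn/k_n)^\gamma$, which proves \eqref{eq:tem}.
\end{proof}

\section{Embedding Process.}\label{sec:embed}
From now on we consider the duplication-divergence model. It will be useful to start it from an arbitrary \emph{seed} $G$, that is, a finite simple graph with $n_0$ nodes and no isolated node. Constants $C$ never depend on the seed.

\subsection{Embedding.}
Let each node become a parent at rate one. The number of nodes $M(t)$ is a linear birth process, so $e^{-t}M(t)\to W$ a.s.\ and in $L^2$, where $W\sim\mathrm{Gamma}(n_0,1)$. If $T_n$ is the first time at which there are $n$ nodes, then the graph at time $T_n$ is $G(n)$, and
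\begin{equation}\label{eq:Tn}
T_n-\log n\to-\log W\quad\text{a.s.}
\end{equation}
Let $d_v(t)$ be the degree of node $v$ at time $t$, let $n_y(t)$ be the number of nodes of degree $y$, and let $\FF_t$ be the history. Put
\[
\la F\ra_t=\sum_vF(d_v(t)),\qquad Z_t(b)=\sum_vd_v(t)^b,\qquad \Phi(t,z)=\sum_v(\log d_v(t)-z)^+ .
\]
Then $\Phi_n(z)=\Phi(T_n,z)$. Nodes and edges are never removed, so $\Phi(t,z)$ is non-decreasing in $t$.

A node of degree $y$ gains an edge at rate $1+py$. At rate one it produces a node of degree $1+\mathrm{Bin}(y,P)$. The drift of $\la F\ra_t$ is therefore $\la F+\LL F\ra_t$, where
\[
\LL F(y)=(1+py)\big(F(y+1)-F(y)\big)+\EE F\big(1+\mathrm{Bin}(y,P)\big)-F(y).
\]
Degrees are bounded by $M(t)$, which has all moments, so the compensated processes used below are square integrable martingales.

Let $X$ be the Markov chain on $\{1,2,\dots\}$ with generator $\LL$. It is irreducible, and the identity function satisfies $\LL y=2-(1-2p)y$. By Foster's criterion, $X$ is ergodic; call its stationary law $\pi$. For $F$ of polynomial growth,
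\begin{equation}\label{eq:m21}
\EE\la F\ra_t=e^t\sum_{v\in G}\EE_{d_v(0)}F(X_t).
\end{equation}

For large $y$, the chain behaves like $ye^{S_t}$, where $S$ is the L\'evy process with drift $p$ and with jumps $\log P$ at rate one. We have $\EE e^{bS_t}=e^{t\psi(b)}$, and the generator of $ye^{S_t}$ is
\[
\LL_0F(y)=pyF'(y)+\EE F(Py)-F(y).
\]
Put $\RM=\LL-\LL_0$. For $b\ge1$ and $F\in C^2(0,\infty)$, define
\[
\|F\|_b=\max_{j=0,1,2}\ \sup_{y>0}\frac{y^j|F^{(j)}(y)|}{y+y^b}.
\]

\begin{Lemma}\label{lem:est}
The following bounds hold, with constants that are locally uniform in $b$.
\begin{enumerate}
\item[(a)] For $b\ge1$ and integer $y\ge1$, $|\RM F(y)|\le C\|F\|_b\,y^{b-1/2}$. Moreover $\RM y^b>0$.
\item[(b)] For $b\ge1$, the predictable quadratic variation of $\la F\ra_t$ grows at rate at most $C\|F\|_b^2Z_t(2b)$. For any bounded $F$, the rate is at most $25\sup|F|^2Z_t(2)$.
\item[(c)] For $b\ge1/2$ and $\varepsilon>0$, $\EE Z_t(b)\le CZ_0(b)e^{(1+\psi(b)^++\varepsilon)t}$.
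\end{enumerate}
For fixed $b<\alpha$ we may take $\varepsilon=0$ in (c), and $\pi$ has a finite moment of order $b$.
\end{Lemma}
\begin{proof}
(a) We have
\[
\RM F(y)=(1+py)\big(F(y+1)-F(y)\big)-pyF'(y)+\EE\big[F(1+\mathrm{Bin}(y,P))-F(Py)\big].
\]
Now $|F'|\le C\|F\|_by^{b-1}$ on $(0,y+1]$, and $|F''|\le C\|F\|_by^{b-2}$ on $[y,y+1]$. Also $\EE|1+\mathrm{Bin}(y,P)-Py|\le1+\sqrt y$. These give the bound. Positivity for $F(y)=y^b$ follows from convexity and Jensen's inequality.

(b) If $u$ is the parent, the jump of $\la F\ra$ is at most $C\|F\|_b(d_u^b+\sum_{v\sim u}d_v^{b-1})$ in absolute value. By Cauchy--Schwarz,
\[
\sum_u\Big(\sum_{v\sim u}d_v^{b-1}\Big)^2\le\sum_u\sum_{v\sim u}d_ud_v^{2b-2}\le\sum_u\sum_{v\sim u}\big(d_u^{2b-1}+d_v^{2b-1}\big)=2Z_t(2b).
\]
For bounded $F$, the jump is at most $5d_u\sup|F|$.

(c) For $b\ge1$, we have $\LL_0y^b=\psi(b)y^b$, so (a) gives $\LL y^b\le(\psi(b)+\varepsilon)y^b+C$. Gronwall's inequality yields $\EE_yX_t^b\le Cy^be^{(\psi(b)^++\varepsilon)t}$. If $1\le b<\alpha$, then $\psi(b)<0$ and it yields $\EE_yX_t^b\le Cy^b$. Jensen's inequality extends the last bound to $b<1$. Now apply \eqref{eq:m21}, and use Fatou's lemma for $\pi$.
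\end{proof}

The next two inequalities make the error terms below integrable in time:
\begin{equation}\label{eq:gaps}
\begin{aligned}
2(1+\psi(b))-(1+\psi(2b))=\EE(2P^b-P^{2b})&>0&&(b\ge\alpha),\\
\psi(b)-\psi(b-1/2)^+&>0&&(b>\alpha).
\end{aligned}
\end{equation}
The second holds because $\psi\le0$ on $[0,\alpha]$ and $\psi$ is strictly increasing on $[\alpha,\infty)$.

\subsection{Asymptotic properties.}
\begin{Lemma}\label{lem:lln}
For $0\le b<\alpha$, as $t\to\infty$,
\[
\sum_yy^b\,\EE|e^{-t}n_y(t)-W\pi_y|\to0 .
\]
Moreover, (A4) holds with this law $\pi$.
\end{Lemma}
\begin{proof}
Let $|F|\le1$ and $U_s(y)=\EE_yF(X_s)$. The process $e^{-r}\la U_{t-r}\ra_r$, $0\le r\le t$, is a martingale with terminal value $e^{-t}\la F\ra_t$. By Lemma~\ref{lem:est}(b), its increment over $[R,t]$ has second moment at most $25\int_R^\infty e^{-2r}\EE Z_r(2)\dd r$. This tends to zero as $R\to\infty$, by Lemma~\ref{lem:est}(c) and $\psi(2)<1$.

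For fixed $R$, ergodicity shows that the value of the martingale at time $R$ tends to $e^{-R}M(R)\pi(F)$ in $L^2$ as $t\to\infty$. Therefore $e^{-t}\la F\ra_t\to W\pi(F)$ in $L^2$. Each term in the sum thus tends to zero. The tail of the sum is uniformly small by the moment bounds of an order between $b$ and $\alpha$.

The number of degrees above $x$ is non-decreasing in $t$. So its convergence at the times $\log n+u$ is locally uniform in $u$, and \eqref{eq:Tn} gives (A4).
\end{proof}

For a seed $G$ and a fixed $\beta>\alpha$, define
\[
\varrho(G)=\frac{Z_0(\beta-1/2)+Z_0(2\beta)^{1/2}}{Z_0(\beta)} .
\]
This ratio is small when $Z_0(\beta)$ comes from many nodes of large degree.

\begin{Lemma}\label{lem:rho}
If $G_t$ is the graph at time $t$, then $\varrho(G_t)\convp0$.
\end{Lemma}
\begin{proof}
Let $V_t=e^{-(1+\psi(\beta))t}Z_t(\beta)$. Its drift is $e^{-(1+\psi(\beta))t}\la\RM y^\beta\ra_t$. By Lemma~\ref{lem:est} and \eqref{eq:gaps}, the drift is positive with an integrable mean, and the martingale part of $V$ is bounded in $L^2$. Hence $V_t\to V_\infty$ a.s.

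By the Markov property and the same bounds, the increment of the martingale part after time $r$ has conditional variance at most
\[
Ce^{-2(1+\psi(\beta))r}Z_r(2\beta)\le CV_r^2 .
\]
Cantelli's inequality gives $\PP(V_\infty>V_r/2\mid\FF_r)\ge1/(1+4C)$ for every $r$. L\'evy's zero-one law then shows that $V_\infty>0$ a.s. Finally, Lemma~\ref{lem:est}(c) and \eqref{eq:gaps} show that the numerator of $\varrho(G_t)$ has mean $o(e^{(1+\psi(\beta))t})$.
\end{proof}

\subsection{Comparison with the L\'evy process.}
Let $\varphi$ be the convolution of $w^+$ with a smooth symmetric probability density supported on $[-\tau,\tau]$, where $\tau>0$ is small. Then $w^+\le\varphi(w)\le(w+\tau)^+$. So $\Phi^\varphi(t,z)=\sum_v\varphi(\log d_v(t)-z)$ satisfies
\begin{equation}\label{eq:moll}
\Phi^\varphi(t,z+\tau)\le\Phi(t,z)\le\Phi^\varphi(t,z).
\end{equation}
Constants may now depend on $\varphi$. For given $z$, put $F_s(y)=\EE\varphi(\log y+S_s-z)$, so that $\partial_sF_s=\LL_0F_s$. Dynkin's formula for $r\mapsto e^{t-r}\la F_{t-r}\ra_r$ gives, for $0\le R\le t$,
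\begin{equation}\label{eq:key}
\Phi^\varphi(t,z)=e^{t-R}\la F_{t-R}\ra_R+\int_R^te^{t-r}\la\RM F_{t-r}\ra_r\dd r+\mathcal M .
\end{equation}
Here $\mathcal M$ is a martingale increment. By Lemma~\ref{lem:est}(b),
\begin{equation}\label{eq:var}
\EE\mathcal M^2\le C\int_R^te^{2(t-r)}\|F_{t-r}\|_b^2\,\EE Z_r(2b)\dd r .
\end{equation}

For $b>1$, let $\EE^{(b)}$ denote expectation after tilting the law of $S$ by $e^{bS_s-s\psi(b)}$. Under the tilted law, $S_s$ has mean $s\psi'(b)$ and variance $s\psi''(b)$. The functions $h_j(w)=e^{-bw}\varphi^{(j)}(w)$, $j=0,1,2$, belong to the Schwartz class and satisfy $|h_j(w)|\le Ce^{-|w|}$. We have
\begin{equation}\label{eq:tilt}
(y\partial_y)^jF_s(y)=e^{s\psi(b)-bz}\,y^b\,\EE^{(b)}h_j(\log y+S_s-z).
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
\|F_s\|_b\le Ce^{s\psi(b)-bz}.
\end{equation}

\section{The Hill Estimator in the Duplication Model.}\label{sec:B}
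\subsection{Heuristics.}
The power law of index $\alpha$ is produced by lines of descent along which the log-degree rises at speed $\psi'(\alpha)$. A network with $n$ nodes has age about $\log n$, so these lines reach only degrees up to $n^{\psi'(\alpha)}$. About $n^{1-\alpha\psi'(\alpha)}=n^{\kappa_*}$ nodes lie above that level. They have had to rise faster, at some speed $\psi'(\beta)$ with $\beta>\alpha$, and the tail near their level has slope $\beta$. In the first range the integral in \eqref{eq:key} dominates. In the second range the first term does.

\subsection{Consistency above the threshold.}
\begin{Proposition}\label{prop:above}
Let $c=\pi(\RM y^\alpha)/(\alpha\psi'(\alpha))$. Then $c\in(0,\infty)$ and $\bar\pi(x)\sim cx^{-\alpha}$. If $t,z\to\infty$ with $z\le\theta t$ for a fixed $\theta<\psi'(\alpha)$, then
\[
e^{\alpha z-t}\Phi(t,z)\convp cW/\alpha .
\]
\end{Proposition}
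\begin{proof}
Lemma~\ref{lem:est} gives $c\in(0,\infty)$. We use two bounds on $F_s$.

First, choose $b_0\in(1,\alpha)$ so close to $\alpha$ that $\psi(b_0)+(\alpha-b_0)\theta<0$. Since $\psi(b_0)<0$, \eqref{eq:crude} shows that for fixed $R$,
\begin{equation}\label{eq:late}
\|F_{t-R}\|_{b_0}+\int_{t-R}^\infty\|F_s\|_{b_0}\dd s=o(e^{-\alpha z}).
\end{equation}

Second, put $a=\min(\alpha-1,1/4)$ and $\omega_s=\EE^{(\alpha)}e^{-a|S_s-z|}$. Since
\[
|h_j(\log y+w)|\le C\max(y,1/y)^ae^{-a|w|},
\]
formula \eqref{eq:tilt} gives $\|F_s\|_{\alpha+a}\le Ce^{-\alpha z}\omega_s$. By Lemma~\ref{lem:est}(a),
\begin{equation}\label{eq:RF}
|\RM F_s(y)|\le Ce^{-\alpha z}\omega_s\,y^{\alpha-1/4}.
\end{equation}
Under the $\alpha$-tilted law, the expected occupation measure of $S$ is the renewal measure, without its zeroth term, of the random walk obtained by sampling $S$ at the points of an independent unit Poisson process. The step has mean $\psi'(\alpha)>0$, and it has an absolutely continuous component because $S$ has a drift. The renewal theorem on the line \citep[Section XI.9]{feller:1971} therefore applies. In particular the measure of unit intervals is bounded, so $\int_0^\infty\omega_s\dd s\le C$ uniformly in $z$.

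\emph{Step 1: the tail of $\pi$.} Stationarity gives $\pi(\LL F_s)=0$, so $\pi(\RM F_s)=-\frac{\mathrm d}{\mathrm ds}\pi(F_s)$. Also $\pi(F_s)\to0$ as $s\to\infty$, by \eqref{eq:crude} with $b=b_0$. Hence
\begin{equation}\label{eq:stat}
\pi(F_0)=\int_0^\infty\pi(\RM F_s)\dd s .
\end{equation}
Define $g(w)=e^{-\alpha w}\pi\big(\RM[\varphi(\log(\cdot)+w)]\big)$. It is continuous, and \eqref{eq:RF} at $s=0$ gives $|g(w)|\le Ce^{-a|w|}$. So $g$ is directly Riemann integrable. By \eqref{eq:stat} and the key renewal theorem, as $z\to\infty$,
\begin{equation}\label{eq:ren}
e^{\alpha z}\pi(F_0)=\int_0^\infty\EE^{(\alpha)}g(S_s-z)\dd s\to\frac1{\psi'(\alpha)}\int g(w)\dd w=c\alpha\int e^{-\alpha w}\varphi(w)\dd w .
\end{equation}
The last equality uses $\int e^{-\alpha w}\varphi(\log y+w)\dd w=y^\alpha\int e^{-\alpha w}\varphi(w)\dd w$ and the linearity of $\RM$. Letting $\tau\downarrow0$ gives
\[
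\sum_y\pi_y(\log y-z)^+\sim(c/\alpha)e^{-\alpha z}.
\]
The left side is convex in $z$, so we may differentiate. This gives $\bar\pi(x)\sim cx^{-\alpha}$.

\emph{Step 2: the observed degrees.} Multiply \eqref{eq:key} by $e^{\alpha z-t}$. For fixed $R$, the first term tends to zero by \eqref{eq:late}. By \eqref{eq:var} and \eqref{eq:crude} with $b=\alpha$, the martingale term has second moment at most $C\int_R^\infty e^{-2r}\EE Z_r(2\alpha)\dd r$. This tends to zero as $R\to\infty$, by Lemma~\ref{lem:est}(c) and \eqref{eq:gaps}.

The remaining term equals
\[
e^{\alpha z}\int_0^{t-R}\sum_ye^{-(t-s)}n_y(t-s)\,\RM F_s(y)\dd s .
\]
Replace $e^{-r}n_y(r)$ by $W\pi_y$, where $r=t-s$. By \eqref{eq:RF}, the $L^1$ error is at most
\[
C\sup_{r\ge R}\sum_yy^{\alpha-1/4}\,\EE|e^{-r}n_y(r)-W\pi_y|,
\]
which tends to zero as $R\to\infty$ by Lemma~\ref{lem:lln}. After the replacement, \eqref{eq:late} and Lemma~\ref{lem:est}(a) allow us to extend the integral to $[0,\infty)$. By \eqref{eq:stat} and \eqref{eq:ren},
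\[
e^{\alpha z-t}\Phi^\varphi(t,z)\convp Wc\alpha\int e^{-\alpha w}\varphi(w)\dd w .
\]
Use \eqref{eq:moll} and let $\tau\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i) and (ii)]
Part (i) follows from Lemma~\ref{lem:lln} and Proposition~\ref{prop:above}. For (ii), put $z_n=\alpha^{-1}\log(cn/k_n)$. Then $z_n\to\infty$ and
\[
z_n/\log n\to(1-\kappa)/\alpha<\psi'(\alpha).
\]
For fixed $u$ and $w$, Proposition~\ref{prop:above} gives $\Phi(\log n+u,z_n+w)/k_n\convp We^{u-\alpha w}/\alpha$. By monotonicity the convergence is locally uniform in $u$. Inserting $u=T_n-\log n$ and using \eqref{eq:Tn}, we get $\Phi_n(z_n+w)/k_n\convp e^{-\alpha w}/\alpha$. Now apply Lemma~\ref{lem:convex}.
\end{proof}

\subsection{Inconsistency below the threshold.}
Fix $\kappa\in(0,\kappa_*)$, and let $\beta>\alpha$ solve $\Lambda(\beta)=\kappa$. For large $n$, define $t_n$, $\beta_n$ and $z_n$ by
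\[
t_n=\log n,\qquad k_n=t_n^{-1/2}e^{t_n\Lambda(\beta_n)},\qquad z_n=t_n\psi'(\beta_n).
\]
Then $\beta_n\to\beta$. For a function $h$, put $\bar h(x)=L\sum_{j\in\mathbb Z}h(x+jL)$ in the arithmetic case, and $\bar h(x)\equiv\int h$ otherwise. We need a local limit theorem of the type proved by \citet{stone:1967}, and we include the short argument.

\begin{Lemma}\label{lem:llt}
Uniformly for $b$ in a compact subset of $(1,\infty)$, $s\ge0$, $x\in\RR$ and $j=0,1,2$,
\[
|\EE^{(b)}h_j(x+S_s)|\le C(1+s)^{-1/2}.
\]
If $s\to\infty$, $b\to\beta$ and $x+s\psi'(b)$ stays bounded, then
\[
\sqrt{2\pi\psi''(\beta)s}\ \EE^{(b)}h_0(x+S_s)=\bar h_0(x+ps)+o(1).
\]
\end{Lemma}
\begin{proof}
Fourier inversion gives
\[
\EE^{(b)}h_j(x+S_s)=\frac1{2\pi}\int\hat h_j(v)\,e^{ivx}\,e^{s(\psi(b+iv)-\psi(b))}\dd v,
\]
and $\hat h_j$ decays rapidly, uniformly in $b$. The last factor has modulus $\exp\{-s\EE[P^b(1-\cos(v\log P))]\}$. Choose a compact set $J\subset(0,1)$ with $\PP(P\in J)>0$. By Jensen's inequality, the modulus is at most
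\[
\EE\big[\exp\{-s(1-\cos(v\log P))/C\}\ \big|\ P\in J\big].
\]
Its integral in $v$ over any unit interval is at most $C(1+s)^{-1/2}$. This proves the first claim. It also shows that the range $|v|>K$ contributes at most $CK^{-1}s^{-1/2}$.

On $[-K,K]$, the modulus is exponentially small away from the points $v_l=2\pi l/L$, $l\in\mathbb Z$, in the arithmetic case, and away from $v_0=0$ otherwise. At these points $\psi(b+iv_l+iv)=\psi(b+iv)+ipv_l$. A second-order expansion shows that a neighborhood of $v_l$ contributes
\[
(2\pi\psi''(\beta)s)^{-1/2}\big(\hat h_0(v_l)e^{iv_l(x+ps)}+o(1)\big).
\]
By Poisson summation, $\sum_l\hat h_0(v_l)e^{iv_l(x+ps)}=\bar h_0(x+ps)$.
\end{proof}

Let $\chi=\bar h$ for $h(w)=e^{-\beta w}w^+$. For a seed $G$, put
\[
Q_G(x)=\frac1{Z_0(\beta)}\sum_{v\in G}d_v(0)^\beta\,\chi(\log d_v(0)+x).
\]
The function $\chi$ is Lipschitz and bounded away from $0$ and $\infty$. Since $Q_G$ is an average of translates of $\chi$, it has these properties uniformly in $G$. It is $L$-periodic in the arithmetic case and constant otherwise.

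Define the random level $\zeta_n$ by $\Phi_n(\zeta_n)=k_n$, and put
\[
f_n(w)=\Phi_n(\zeta_n+w)/k_n .
\]
The next result says that a seed with small $\varrho(G)$ determines the shape of $f_n$ for all later times.

\begin{Proposition}\label{prop:seed}
For all $K,\varepsilon>0$ there is $\varrho_0>0$ with the following property. Let the model start from a seed with $\varrho(G)\le\varrho_0$. Then there is a constant $C_G$ such that for all large $n$, with probability at least $1-\varepsilon$, we have $|\zeta_n-z_n|\le C_G$ and
\[
\sup_{|w|\le K}\Big|f_n(w)-e^{-\beta w}\frac{Q_G(x-w)}{Q_G(x)}\Big|\le\varepsilon\quad\text{for some }x\in\RR .
\]
\end{Proposition}
\begin{proof}
Fix $u,w\in\RR$. Put $t=t_n+u$, $z=z_n+w$, $b=\beta_n$ and
\[
a_n=t^{-1/2}e^{t(1+\psi(b))-bz}\sim k_ne^{u(1+\psi(\beta))-\beta w}.
\]
By \eqref{eq:tilt}, Lemma~\ref{lem:llt} and the inequality $t\le(1+r)(1+t-r)$, for $0\le r\le t$,
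\[
e^{t-r}\|F_{t-r}\|_b\le Ca_n(1+r)^{1/2}e^{-r(1+\psi(b))}.
\]
Use \eqref{eq:key} with $R=0$. Lemma~\ref{lem:est} and \eqref{eq:gaps} show that the integral has $L^1$ norm at most $Ca_nZ_0(b-1/2)$. With \eqref{eq:var}, they show that $\mathcal M$ has $L^2$ norm at most $Ca_nZ_0(2b)^{1/2}$. Therefore
\[
\limsup_{n\to\infty}\ a_n^{-1}\EE\big|\Phi^\varphi(t,z)-e^t\la F_t\ra_0\big|\le C\varrho(G)Z_0(\beta),
\]
where $C$ does not depend on $u$, $w$ or $G$. For the main term, \eqref{eq:tilt} and Lemma~\ref{lem:llt} give
\[
a_n^{-1}e^t\la F_t\ra_0=c_\beta\sum_{v\in G}d_v(0)^\beta\,\bar h_0(\log d_v(0)+pt-z)+o(1),\qquad c_\beta=(2\pi\psi''(\beta))^{-1/2}.
\]
Here $h_0$ may be taken with $b=\beta$, and then $\bar h_0\to\chi$ uniformly as $\tau\downarrow0$. Define
\[
\ell_n(u,w)=c_\beta Z_0(\beta)\,e^{u(1+\psi(\beta))-\beta w}\,Q_G\big(p(t_n+u)-z_n-w\big).
\]
The function $\log\ell_n$ is Lipschitz, uniformly in $n$ and $G$. Given $\varepsilon'>0$, choose first $\tau$ and then $\varrho_0$ small. By \eqref{eq:moll} and Markov's inequality, for all seeds with $\varrho(G)\le\varrho_0$ and all fixed $(u,w)$,
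\begin{equation}\label{eq:unif}
\limsup_{n\to\infty}\PP\Big(\Big|\frac{\Phi(t_n+u,z_n+w)}{k_n\ell_n(u,w)}-1\Big|>\varepsilon'\Big)\le\varepsilon'.
\end{equation}
Since $\Phi$ is monotone in each argument, a finite grid extends \eqref{eq:unif} to the supremum over any fixed rectangle of points $(u,w)$. The required $\varrho_0$ depends on $\varepsilon'$ and on the side lengths of the rectangle, but not on its position.

Center the rectangle at $u_0=-\log n_0$ and at the point $w_0$ for which $c_\beta Z_0(\beta)e^{u_0(1+\psi(\beta))-\beta w_0}=1$. By \eqref{eq:Tn}, $T_n-t_n-u_0\to-\log(W/n_0)$, and these limits are tight uniformly in $n_0$. So there is $K_1$, independent of $G$, such that $|T_n-t_n-u_0|\le K_1$ with probability at least $1-\varepsilon/2$ for large $n$. There is also $K_2$, independent of $G$, such that
\[
\ell_n(u,w_0-K_2)>2\quad\text{and}\quad\ell_n(u,w_0+K_2)<1/2\qquad\text{whenever }|u-u_0|\le K_1 .
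\]
Use the rectangle $|u-u_0|\le K_1$, $|w-w_0|\le K_2+K$, take $\varepsilon'$ small, and insert $u=T_n-t_n$. On the good event, $|\zeta_n-z_n-w_0|\le K_2$. Dividing the approximation at $\zeta_n+w$ by the one at $\zeta_n$ gives the claim, with $x=pT_n-\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Condition on the graph $G_R$ at a large fixed time $R$, and use it as the seed. By Lemma~\ref{lem:rho}, it satisfies $\varrho(G_R)\le\varrho_0$ with probability close to one. Proposition~\ref{prop:seed} then shows that $\zeta_n-z_n$ is tight, that $f_n(w)$ is tight for each $w$, and that
\begin{equation}\label{eq:period}
f_n(w+L)-e^{-\beta L}f_n(w)\convp0\qquad\text{for every }w .
\end{equation}
Here $L$ is the span in the arithmetic case and is any real number otherwise.

The functions $f_n$ are convex, so they are tight for locally uniform convergence. Each subsequential limit $f$ is convex and non-increasing, with $f(0)=1$ and $f(w+L)=e^{-\beta L}f(w)$. Its slope therefore tends to $-\infty$ as $w\to-\infty$ and to $0$ as $w\to\infty$. The slope of $f_n$ crosses $-1$ at the point $\log D_{(k_n+1)}(n)-\zeta_n$, so this point is tight. Since $z_n/\log n\to\psi'(\beta)$, we obtain \eqref{eq:quant}.

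\emph{The non-arithmetic case.} Taking $w=0$ in \eqref{eq:period} gives $f_n(L)\convp e^{-\beta L}$ for every $L$. Lemma~\ref{lem:convex} gives $\hat\nu_n\Rightarrow\nu_\beta$ and $H_{k_n,n}\convp1/\beta$.

\emph{The arithmetic case: proof of \eqref{eq:avg}.} Let $A_j=j^{-1}\sum_{i\le j}\log D_{(i)}(n)$. Direct calculation gives
\[
A_j-A_{j+1}=\frac{H_{j,n}}{j+1},\qquad A_j=\min_z\{z+\Phi_n(z)/j\}.
\]
With $k'=\lfloor e^{\beta L}k_n\rfloor$, the sum in \eqref{eq:avg} therefore equals
\[
\min_w\{w+f_n(w)\}-\min_w\{w+(k_n/k')f_n(w)\}.
\]
The minima of convex functions converge when the functions converge to a limit that tends to infinity in both directions. So along any subsequence on which $f_n\Rightarrow f$, this difference converges to
\[
\min_w\{w+f(w)\}-\min_w\{w+f(w+L)\}=L .
\]
This proves \eqref{eq:avg}.

\emph{The arithmetic case: proof of \eqref{eq:pos}.} We construct an initial history that makes $Q_G$ almost constant. For a large integer $m$, let $\mathcal T_m$ be a tree with $\lceil m^{\beta+2}j^{-\beta-1}\rceil$ nodes of degree $j$ for each integer $j\in[m,me^L)$, all other nodes being leaves. Such a tree is obtained by attaching leaves to a path. It has $O(m^2)$ inner nodes and $O(m^3)$ leaves. Since $\beta>1$,
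\[
Z_0(\beta)\sim Lm^{\beta+2},\qquad Z_0(\beta-1/2)=O(m^{\beta+3/2}+m^3),\qquad Z_0(2\beta)=O(m^{2\beta+2}).
\]
Hence $\varrho(\mathcal T_m)\to0$. The nodes of degree $j$ have total weight $(1+o(1))/(Lj)$ in $Q_{\mathcal T_m}$, so Riemann sums give $Q_{\mathcal T_m}\to L^{-1}\int_0^L\chi$ uniformly.

By the deterministic form of Lemma~\ref{lem:convex}, for each $\varepsilon>0$ there are $K$ and $\varepsilon'$ such that
\[
\sup_{|w|\le K}|f_n(w)-e^{-\beta w}|\le\varepsilon'\quad\text{implies}\quad|H_{k_n,n}-1/\beta|<\varepsilon .
\]
Fix $m$ large. By Proposition~\ref{prop:seed}, if the model starts from $\mathcal T_m$, then the event on the left has probability at least $1/2$ for all large $n$. The model started from a single edge produces a copy of $\mathcal T_m$ with positive probability, because at each step any node can be the parent and the new node can copy no edge. The Markov property gives \eqref{eq:pos}.

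Since $\beta>\alpha$, in both cases $H_{k_n,n}$ fails to converge in probability to $1/\alpha$.
\end{proof}

\section{Concluding Remarks.}\label{sec:end}
The two theorems separate two features of network data. Under linear attachment with small initial degrees, the dependence between edges does not affect consistency. Under inheritance, the top of the observed degree sequence has not had time to reach the limiting power law. The affected range of order statistics grows polynomially with the network, so choosing $k_n$ small is not a safe way to reduce bias.

Some cases are not covered. Theorem~\ref{thm:B} excludes $\kappa=\kappa_*$, $\kappa=0$ and $p\ge1/2$. In the arithmetic case, Proposition~\ref{prop:seed} suggests that the Hill plot oscillates around $1/\beta$, but we have not proved that the oscillation persists in the limit. Theorem~\ref{thm:A} requires a growth rate common to all large nodes, and so it does not apply to models with multiplicative fitness.

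\end{document}
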